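\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[nocompress]{cite}
\newtheorem{result}{Result}

\begin{document}

\title{Sharp Bounds on Spatial Curvature from the Generalized Second Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The dominant energy condition and the area law of the apparent horizon do not exclude hyperbolic universes, contrary to a recent claim. A restriction does arise once the entropy density $s$ of the cosmic fluid enters the generalized second law: a flat or hyperbolic ever-expanding universe must obey $\sqrt{\Omega_k}+2s/H\le 1$, and this bound is optimal. For given matter the allowed curvatures form an interval, and we find when that interval contains no hyperbolic model. The bound extends to compact spaces without any symmetry, where the Cheeger constant of the universal cover takes the place of the curvature.
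\end{abstract}

\section{Introduction}

On the largest scales the universe is well described by a homogeneous and isotropic geometry,
\begin{equation}
ds^2=-dt^2+a^2(t)\left[d\chi^2+S_K^2(\chi)\,(d\vartheta^2+\sin^2\vartheta\,d\phi^2)\right].
\label{metric}
\end{equation}
We set $a=1$ at an arbitrary initial time, so that $K$ is a real number whose sign is the curvature index $k$. The function $S_K$ equals $\sin(\sqrt K\chi)/\sqrt K$, $\chi$ or $\sinh(\kappa\chi)/\kappa$ for closed, flat or hyperbolic sections, with $\kappa=\sqrt{-K}$ whenever $K\le0$. The measured value of $\Omega_k=-K/(aH)^2$, where $H=\dot a/a$, is small and its sign is unsettled \cite{divalentino,chen}. It is therefore of interest to know what general principles say about it.

Ferreira and Pav\'on \cite{ferreira} related $\Omega_k$ to the deceleration parameter $q$ through the growth of the apparent horizon, which requires $1+q\ge\Omega_k$. Pav\'on \cite{pavon} then argued that the generalized second law (GSL) and the dominant energy condition (DEC) jointly forbid $k=-1$. Burwig and Easson \cite{burwig} select $k=+1$ from the averaged null energy condition, but they assume completeness to the past as well as to the future, which leaves out big bang models. Davis, Davies and Lineweaver \cite{ddl} tested the GSL numerically on event horizons and met unexpected violations in some hyperbolic models. Beyond the metric (\ref{metric}), Galloway and Ling \cite{gl} proved a theorem whose time reverse reads as follows. In a future null complete spacetime obeying the null energy condition, a compact Cauchy surface that contracts in all directions is a spherical space. The borderline of this sign condition is treated in \cite{lrss}. Wall \cite{wall} showed that the GSL can replace the null energy condition in Penrose's singularity theorem.

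Our purpose is to find the exact restriction that the GSL places on the curvature. In the next section we show that the exclusion proposed in \cite{pavon} does not hold, derive the optimal bound that replaces it, and identify the matter for which hyperbolic sections really are excluded. In section 3 we prove the bound without homogeneity, isotropy or field equations. The last section discusses the scope of these results. Throughout, matter entropy is described by a local current, and $c=G=\hbar=k_B=1$.

\section{Combining the DEC and the GSL with matter entropy}

Consider a universe (\ref{metric}) governed by Einstein gravity, with $H>0$ for all $a\ge1$. It has total energy density $\rho>0$, pressure $p=w\rho$ and entropy density $s=\sigma/a^3$, where $\sigma>0$ is constant. With $h^2=8\pi\rho/3$ and $\epsilon=\frac32(1+w)$, the field equations are
\begin{equation}
H^2+\frac{K}{a^2}=h^2,\qquad \frac{d\ln h}{d\ln a}=-\epsilon,\qquad \dot H=\frac K{a^2}-\epsilon h^2 ,
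\label{field}
\end{equation}
and the DEC reads $0\le\epsilon\le3$. Since $H$ is then bounded, the expansion lasts an infinite time.

Let us first see why the area of the apparent horizon, $4\pi/h^2$, is of no help by itself. By (\ref{field}),
\begin{equation}
1+q-\Omega_k=\tfrac32(1+w)(1-\Omega_k).
\end{equation}
So for every $K$ the area law is just $w\ge-1$, which the DEC already contains. The contrary conclusion of \cite{pavon} stems from two steps. In eq.~(5) of that paper the term $+\Omega_k/3$ should be $-\Omega_k/3$, and with this sign the lower limit $\zeta$ on $w$ is identically $-1$. Also, its eq.~(8) adds one inequality to $\lambda$ times another. This is legitimate only for $\lambda\ge0$, whereas the argument sends $\lambda$ to $-1$.

\medskip

We therefore restore the entropy of matter. Put $C_K=S_K'/S_K$. This function decreases both with $\chi$ and with $K$ (as long as $\sqrt K\chi<\pi$, if $K>0$), and it satisfies
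\begin{equation}
-C_K'=C_K^2+K=S_K^{-2},\qquad C_K(\alpha+\delta)=\frac{C_K(\alpha)C_K(\delta)-K}{C_K(\alpha)+C_K(\delta)} .
\label{trig}
\end{equation}
For $K\le0$ we write $C_K(\infty)=\kappa$. The apparent horizon sits at $C_K(\chi_A)=aH$, whence
\begin{equation}
S_K(\chi_A)=\frac1{ah},\qquad \frac{d\chi_A}{d\ln a}=\frac{\epsilon-1}{aH}.
\label{chiA}
\end{equation}
Its generalized entropy is $\pi/h^2+4\pi\sigma\int_0^{\chi_A}S_K^2\,d\chi$. The derivative of this with respect to $\ln a$ is $2\pi[\epsilon H-2(1-\epsilon)s]/(h^2H)$, so the GSL on the apparent horizon is
\begin{equation}
\epsilon H\ge2(1-\epsilon)s .
\label{A}
\end{equation}

The standard form of the GSL concerns causal horizons \cite{jp,wall}. These are the boundaries $\partial I^-(\gamma)$ of the pasts of future-infinite timelike or null worldlines $\gamma$. Their shape is fixed by
\begin{equation}
\chi_E(a)=\int_a^\infty\frac{db}{b^2H(b)} .
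\end{equation}
If $\chi_E$ is finite, every worldline tends to a comoving point, and its horizon is the sphere of radius $\chi_E$ about that point. For $K>0$ this sphere is absent while $\sqrt K\chi_E\ge\pi$. If $\chi_E$ is infinite, $I^-(\gamma)$ meets a time slice in a nested union of balls of unbounded radii. There is then no horizon for $K>0$. For $K=0$ and $K<0$ the horizons are planes and horospheres, respectively, and every light ray has one.

In all cases the area of a bundle of horizon generators is proportional to $a^2r^2$, where $r=S_K(\chi_E)$ for spheres and $r=\exp(-\kappa\int dt/a)$ otherwise. Thus $\dot r=-ur$, with $u=C_K(\chi_E)/a$. Per unit area and time, the horizon entropy grows by $(H-u)/2$ while an entropy $s$ leaves the visible region. The GSL on causal horizons is therefore
\begin{equation}
y\equiv H-u\ge2s .
\label{C}
\end{equation}
The same local balance underlies the quantum expansions used in \cite{be,bw}. We call an ever-expanding universe \emph{admissible} if, for all $a\ge1$, it obeys the DEC, eq.~(\ref{A}) and, whenever a causal horizon is present, eq.~(\ref{C}).

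\medskip

For $K\le0$ a causal horizon is always present, and $u\ge\kappa/a=H\sqrt{\Omega_k}$. Hence (\ref{C}) gives
\begin{equation}
\sqrt{\Omega_k}+\frac{2s}{H}\le1 .
\label{bound}
\end{equation}
Nothing more can be deduced about the values of $H$, $\Omega_k$ and $s$ at one instant. Indeed, take data at $a=1$ that obey (\ref{bound}), put $\mu=H(1)-\kappa\ge2\sigma$, and continue them by
\begin{equation}
H=\frac\kappa a+\frac\mu{a^3},\qquad h^2=\frac{2\kappa\mu}{a^4}+\frac{\mu^2}{a^6}.
\label{extremal}
\end{equation}
This is a mixture of radiation and stiff matter. It has $2\le\epsilon\le3$, so the DEC and (\ref{A}) hold. It has $\chi_E=\infty$, so $y=\mu/a^3\ge2s$. When $\mu=2\sigma$ it saturates (\ref{bound}) at all times. Arbitrary data with $K>0$ can instead be continued with $w=-1/3$. Then $aH$ is constant, there is no causal horizon, and (\ref{A}) holds because $\epsilon=1$. We have proved:

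\begin{result}
Values $H>0$, $s>0$ and $\Omega_k<1$ occur at some instant of an admissible universe if and only if either $\Omega_k<0$, or $\Omega_k\ge0$ and (\ref{bound}) holds. In particular, given $H$ and $s$, hyperbolic sections are excluded precisely when $s\ge H/2$, and flat ones precisely when $s>H/2$.
\end{result}

\noindent At $\Omega_k=0$ this has the form of the Hubble entropy bound \cite{hubble}.

\medskip

Next we fix the matter, that is, $\sigma$ and a $C^1$ function $\rho(a)$ obeying the DEC, and let $K$ vary. Put $\delta=\chi_E-\chi_A$, which is infinite when $\chi_E$ is. If $\chi_E$ is finite, (\ref{chiA}) gives $d\delta/d\ln a=-\epsilon/(aH)$. Moreover $aH$ is then unbounded, so $\chi_A$ and $\delta$ tend to zero along a sequence of times going to infinity. As $\delta$ is monotonic,
\begin{equation}
\delta(a)=\int_a^\infty\frac{\epsilon(b)\,db}{b^2H(b)}\ge0 .
\label{delta}
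\end{equation}
Inserting $\chi_E=\chi_A+\delta$ in (\ref{trig}), we find that on any causal horizon
\begin{equation}
y=\frac{ah^2}{F_K},\qquad F_K=aH+C_K(\delta).
\label{closed}
\end{equation}
Here $F_K>0$. This is evident for $K\le0$, and for $K>0$ it follows from $F_K=S_K(\chi_E)/[S_K(\chi_A)S_K(\delta)]$. The resulting inequality $y\ge0$ is Davies' area theorem \cite{davies}. We set $F_K=\infty$ if $\delta=0$, and $F_K=0$ when there is no horizon. Then (\ref{C}) holds at all times if and only if
\begin{equation}
L(K)\equiv\sup_{a\ge1}\frac{2\sigma F_K(a)}{a^4h^2(a)}\le1 .
\end{equation}

Compare two ever-expanding models with $K<K'$ at the same $a$. They share $h$, $\epsilon$ and $s$. The second has the smaller $H$, so its $\chi_E$ and its $\delta$ are at least as large as those of the first. If the second has a horizon, so does the first, and the monotonicity of $C_K$ gives $F_{K'}\le F_K$. If it has none, this inequality is trivial. Hence $L$ is non-increasing, and (\ref{C}) survives any increase of $K$. On the other hand, (\ref{A}) and the condition $H>0$ survive any decrease of $K$. The admissible values of $K$ thus form an interval.

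For $K\le0$, squaring (\ref{bound}) in the form $H\ge\kappa/a+2s$ yields
\begin{equation}
\kappa\le\inf_{a\ge1}\left[\frac{a^4h^2}{4\sigma}-\frac{\sigma}{a^2}\right],
\label{kappa}
\end{equation}
and this is equivalent to (\ref{C}) when $\chi_E=\infty$. In particular, no hyperbolic model is admissible if $m\equiv\inf a^4h^2$ vanishes.

For the converse, suppose that $m>0$ and that the flat model is admissible with some margin, $L(0)<1$. Write $v=ah$, so that $v\le aH\le v+\kappa$ for $K\le0$. If $\chi_E$ is finite for one $K\le0$, then (\ref{chiA}) and (\ref{delta}) give $v\ge v_*\equiv1/S_K(\chi_E(1))>0$. In that case $aH/v$ is bounded, and $\chi_E$ is finite, for every $K\le0$. Only two cases can therefore occur.

In the first case $\chi_E$ is infinite for all $K\le0$. Then $F_K=aH+\kappa\le F_0+2\kappa$, so
\begin{equation}
L(-\kappa^2)\le L(0)+4\sigma\kappa/m .
\end{equation}
In the second case $\chi_E$ is finite for all $K\le0$. Then $aH\le\beta v$ with $\beta=1+\kappa/v_*$, and by (\ref{delta}) $\delta$ is at least $1/\beta$ times its flat value. Since $C_K(\delta)\le\kappa+1/\delta$, we get $F_K\le\beta F_0+\kappa$. Using $F_0\ge v_*$,
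\begin{equation}
L(-\kappa^2)\le(1+2\kappa/v_*)\,L(0).
\end{equation}
Either way $L<1$ for small $\kappa$, while (\ref{A}) is inherited from the flat model. We conclude:

\begin{result}
For fixed matter obeying the DEC, the admissible values of $K$ form an interval, possibly empty, which is bounded from below. If the flat model is admissible with $L(0)<1$, then all hyperbolic models are excluded if and only if
\begin{equation}
\liminf_{a\to\infty}\rho\,a^4=0 .
\label{criterion}
\end{equation}
\end{result}

\medskip

There is also a local condition that guarantees the GSL. Let $\tau=(\rho+p)/s$, which is the temperature for a single fluid without chemical potential, and suppose that
\begin{equation}
\tau\ge 2H/\pi\qquad\text{for all }a\ge1,
\label{hot}
\end{equation}
that is, $\epsilon h^2\ge8Hs$. We integrate along the horizon generators, in the manner of \cite{fmw}. Equations (\ref{field}) and (\ref{trig}) give $\dot u=-Hu+u^2+K/a^2$ and $\dot y=uy-\epsilon h^2$. So $Q=r(y-2s)$ obeys
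\begin{equation}
\dot Q=r\left[2s(3H+u)-\epsilon h^2\right]\le r\left[8Hs-\epsilon h^2\right]\le0,
\end{equation}
where we used $u=H-y\le H$. A horizon persists once it is present, and $Q\ge-2rs$, which tends to zero at late times. Hence $Q\ge0$, which is (\ref{C}). If $K\le0$, then $h\le H$ and $\epsilon H\ge8s$, so (\ref{A}) holds as well.

To test the constant in (\ref{hot}), take dust of density $\rho_m$ and a cosmological constant $\Lambda=3H_\star^2$. Now $\tau=\rho_m/s$ is constant and $H\to H_\star$. For any $K$, eq.~(\ref{delta}) gives $\delta\sim\pi\rho_m/(aH_\star^3)$ at late times, and (\ref{closed}) gives $y/(2s)\to\pi\tau/(2H_\star)$. So (\ref{C}) eventually fails whenever $\tau<2H_\star/\pi$. As the initial time can be chosen arbitrarily late, no smaller constant will do.

\begin{result}
In an ever-expanding universe obeying the DEC, condition (\ref{hot}) implies the GSL on all causal horizons, whatever $K$. For $K\le0$ it implies admissibility. The constant $2/\pi$ cannot be lowered for any of the three values of $k$.
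\end{result}

\noindent Conditions of this type were obtained in \cite{dd} for small departures from de Sitter space. Result 3 needs no such restriction.

\medskip

Three examples illustrate these results. First, take a hyperbolic universe with radiation, dust and $\Lambda\ge0$. It obeys the DEC, $H$ decreases, and $\tau$ is at least the constant $\rho_m/s$. It is therefore admissible as soon as $\rho_m/s\ge2H(1)/\pi$. This is a counterexample to the claim of \cite{pavon}, even with matter entropy included and with the GSL imposed on both kinds of horizon.

Second, let $w$ be a constant in $[-1/3,1]$ and let $2\sigma<h(1)$. Then (\ref{A}) holds, $\chi_E=\infty$ for $K\le0$, and $L(0)=2\sigma/h(1)<1$. For $w\le1/3$, eq.~(\ref{kappa}) admits exactly the hyperbolic models with $\kappa\le h^2(1)/(4\sigma)-\sigma$. For $w>1/3$ it admits none, although the flat model is admissible.

Third, let the dust consist of black holes of radius $r_b$, treated as particles of mass $r_b/2$ and entropy $\pi r_b^2$, with $K\le0$ and $\Lambda\ge0$. Then $\tau=1/(2\pi r_b)$, and the GSL holds from the moment $r_bH\le1/4$. By (\ref{kappa}) it fails, however dilute the gas, whenever the curvature radius $a/\kappa$ is below $3r_b\rho_m/\rho$. This gives an analytic reason for early violations specific to hyperbolic models, of the kind found numerically in \cite{ddl}. They arise when the holes are not small compared with the curvature radius.

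\section{Dropping homogeneity and isotropy}

We now show that (\ref{bound}) is a special case of an isoperimetric inequality. Let $M$ be a smooth, globally hyperbolic, future null geodesically complete spacetime with a continuous entropy current $s^\mu$. Let $V$ be a compact, connected, spacelike Cauchy surface, with future unit normal $U$ and second fundamental form $B$ (positive for expansion). Assume that $\pi_1(V)$ is infinite, as it is for flat and hyperbolic topologies. The universal cover $\tilde V$ then has infinite volume. One can write $M=\mathbb R\times V$, with a time function $t$ vanishing on $V$, and $\tilde V$ is a Cauchy surface of the covering spacetime $\tilde M=\mathbb R\times\tilde V$ \cite{gl}. We work in $\tilde M$ and assume the GSL there.

Let $\Sigma\subset\tilde V$ be a smooth surface with unit normal $n$. Its expansion along $\ell=U+n$ is
\begin{equation}
\theta={\rm tr}B-B(n,n)-\mathcal H ,
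\label{theta}
\end{equation}
where $\mathcal H=-{\rm div}_\Sigma\, n$ is the mean curvature, positive for a small sphere with $n$ pointing inward. On a smooth causal horizon the GSL reads $\theta\ge-4s_\mu\ell^\mu$, which generalizes (\ref{C}). Since horizons need not be smooth, we state the law through surfaces that touch the horizon from its hidden side, as in \cite{wall}:

\begin{quote}
(G) Let $\gamma$ be the future null geodesic leaving $x\in\Sigma$ along $\ell$. If $\Sigma$ does not meet $I^-(\gamma)$, then $\theta\ge-4s_\mu\ell^\mu$ at $x$.
\end{quote}

\noindent Where $\partial I^-(\gamma)$ is smooth this is equivalent to the previous statement. Indeed, a surface touching it from the hidden side expands at least as fast as the horizon, and a section of the horizon is itself such a surface.

Define the continuous function
\begin{equation}
\Phi(x)=\max_{|n|=1}\left[{\rm tr}B-B(n,n)+4s_\mu(U^\mu+n^\mu)\right],
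\end{equation}
which equals $2H-4s$ in the setting of section 2. Below, $D$ denotes a subset of $\tilde V$ of finite volume $|D|$ and finite boundary area (perimeter) $|\partial D|$. Suppose that for some $\eta>0$
\begin{equation}
|\partial D|-\int_D\Phi\ge3\eta|D|\qquad\text{for all }D.
\label{contra}
\end{equation}
We shall contradict (G) in three steps. The first uses surfaces of prescribed mean curvature, Gromov's $\mu$-bubbles \cite{gromov}. The other two adapt the argument of Penrose and Wall.

\medskip

\emph{Enclosing a compact set.} Choose a smooth function $f$ on $V$ with $\Phi+\eta\le f\le\Phi+2\eta$ and lift it to $\tilde V$. Then $|\partial D|-\int_Df\ge\eta|D|$ for all $D$. Fix $r_0>0$ below the injectivity radius of $V$. On any geodesic ball $W\subset\tilde V$ of radius $r_0$, let $X=\nabla d^2/(2r_0)$, where $d$ is the distance to the center. Then $|X|\le1$, and $X$ is the outer unit normal on $\partial W$. As $V$ is compact, there is a constant $A>0$ such that ${\rm div}X<f+A$ on all these balls.

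Given a compact set $Z\subset\tilde V$, take a smooth, compactly supported function $0\le\varphi\le1$ that equals 1 within distance $r_0$ of $Z$. Its derivatives can be bounded independently of $Z$: it suffices to add finitely many terms of a partition of unity made of deck translates of one bump function. We minimize
\begin{equation}
I(D)=|\partial D|-\int_D(f+A\varphi).
\end{equation}
Since $I(D)\ge\eta|D|-A\int\varphi$, a minimizing sequence $D_i$ has bounded volume, and hence bounded perimeter. A subsequence converges locally in $L^1$ to a set $D$ of finite volume and perimeter.

To see that $D$ is a minimizer, cut $D_i$ along the boundary of a ball $b_R$, of fixed center and radius $R$, that contains the support of $\varphi$. The outer part has $I\ge0$. So, for almost every $R$,
\begin{equation}
I(D_i\cap b_R)\le I(D_i)+2\,{\rm Area}(D_i\cap\partial b_R).
\end{equation}
Lower semicontinuity of the perimeter gives $I(D\cap b_R)\le\inf I+2\alpha(R)$, with $\alpha(R)=\liminf_i{\rm Area}(D_i\cap\partial b_R)$. By the coarea formula and Fatou's lemma $\alpha$ is integrable, so it tends to zero along some sequence of such radii $R\to\infty$. Using semicontinuity again, $I(D)=\inf I$.

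The minimizer contains $Z$. Indeed, for a ball $W$ centered in $Z$, the divergence theorem gives
\begin{equation}
|\partial(D\cup W)|-|\partial D|\le|\partial W|-|\partial(D\cap W)|\le\int_{W\setminus D}{\rm div}X .
\end{equation}
Thus $I(D\cup W)<I(D)$ unless $W\setminus D$ has zero volume.

We use two standard facts about such minimizers in three dimensions \cite{gmt}. First, $D$ can be taken open, with a smooth embedded boundary whose mean curvature, for $n$ pointing into $D$, is
\begin{equation}
\mathcal H=f+A\varphi\ge\Phi+\eta .
\label{pmc}
\end{equation}
Second, consider a sequence of minimizers whose prescribed functions are uniformly bounded, together with each of their derivatives. If their boundaries contain points converging to $x$, then a subsequence of the boundaries converges smoothly near $x$ to a smooth surface through $x$.

\medskip

\emph{Finding long light rays.} For $j=1,2,\dots$ pick an event $p_j$ with $t(p_j)=j$. The set $Z_j=J^-(p_j)\cap\tilde V$ is compact. Let $D_j\supset Z_j$ now denote the corresponding minimizer, and let $E_j=\tilde V\setminus D_j$. This is a closed subset of a Cauchy surface, so $J^+(E_j)$ is closed. It is not empty, because $|D_j|$ is finite.

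The slice $t=j$ is connected, meets $J^+(E_j)$, and contains $p_j\notin J^+(E_j)$. Hence it contains a point $q_j$ of the boundary $J^+(E_j)\setminus I^+(E_j)$. By standard causality theory \cite{oneill}, $q_j$ is reached by a null geodesic $\gamma_j$ that avoids $I^+(E_j)$ up to $q_j$. This geodesic leaves a point $x_j\in\partial D_j$ along $U+n_j$, where $n_j$ is the normal pointing into $D_j$.

\medskip

\emph{Passing to the limit.} For each $j$, move the whole construction by a deck transformation so that $x_j$ lies in a fixed compact set. This leaves $t$, $f$ and $\Phi$ unchanged. Along a subsequence $(x_j,n_j)\to(x,n)$, and near $x$ the surfaces $\partial D_j$ converge smoothly to a surface $\Sigma$ with normal $n$. Let $\gamma$ be the future complete null geodesic leaving $x$ along $U+n$. The affine lengths of the $\gamma_j$ up to $q_j$ diverge. Otherwise a subsequence of the $q_j$ would converge to a point of $\gamma$, whereas $t(q_j)\to\infty$.

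Suppose some $z\in\Sigma$ lay in the timelike past of a point $\gamma(\lambda)$. The timelike relation is open, so for large $j$ a point of $\partial D_j\subset E_j$ would lie in the timelike past of $\gamma_j(\lambda)$, which is impossible. Therefore $\Sigma$ does not meet $I^-(\gamma)$, and (G) gives $\theta+4s_\mu\ell^\mu\ge0$ at $x$. But (\ref{theta}) and (\ref{pmc}) give
\begin{equation}
\theta+4s_\mu\ell^\mu\le\Phi(x)-\mathcal H(x)\le-\eta .
\end{equation}
So (\ref{contra}) fails for every $\eta>0$, and we have proved:

\begin{result}
Let $M$ be globally hyperbolic and future null complete, with a compact spacelike Cauchy surface $V$ whose fundamental group is infinite. If (G) holds, then
\begin{equation}
\inf_{|D|>0}\ \frac1{|D|}\left(|\partial D|-\int_D\Phi\right)\le0 .
\end{equation}
In particular, the Cheeger constant ${\rm Ch}(\tilde V)=\inf|\partial D|/|D|$ obeys
\begin{equation}
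{\rm Ch}(\tilde V)\le\max_V\Phi .
\label{cheeger}
\end{equation}
\end{result}

Hyperbolic space of curvature $-\kappa^2/a^2$ has ${\rm Ch}=2\kappa/a$. In the symmetric case, then, (\ref{cheeger}) reads $2\kappa/a\le2H-4s$, which is (\ref{bound}). Compact quotients of (\ref{extremal}) with $\mu=2\sigma$ give equality, so (\ref{cheeger}) is sharp.

The topological content of Result 1 carries over as well. Let $M$ be future null complete and obey (G), with $V$ compact but of arbitrary topology. If $\Phi<0$ on $V$, then $\pi_1(V)$ is finite, and $V$ is a spherical space by Perelman's theorem \cite{mt}. If $\Phi\le0$, then $\pi_1(V)$ is finite or ${\rm Ch}(\tilde V)=0$, and in either case $\pi_1(V)$ is amenable \cite{brooks}. The fundamental group of a compact hyperbolic manifold is not amenable, so hyperbolic topology is then excluded, whatever the metric on $V$.

Finally, for $s^\mu=0$, (G) follows from the null convergence condition. If $\theta$ were negative, the Raychaudhuri equation would produce a focal point, beyond which $\gamma$ would enter $I^+(\Sigma)$. Result 4 therefore contains the theorem of Galloway and Ling quoted in the Introduction. Even in this classical case it says more, since it needs no sign condition on $B$: it also forces future null incompleteness when a slice expands everywhere, but too slowly for its Cheeger constant.

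\section{Discussion}

The GSL does limit negative spatial curvature, but it does not fix the curvature index in general. The exact model-independent statement for flat and hyperbolic sections is $\sqrt{\Omega_k}\le1-2s/H$, and (\ref{cheeger}) is its form in the absence of symmetry. For matter whose flat model is admissible with a margin, the exclusion of $k=-1$ proposed in \cite{pavon} holds precisely under condition (\ref{criterion}), that is, when the total density dilutes faster than radiation along some sequence of late times.

Two limitations should be kept in mind. Result 4 assumes compact sections and the validity of the GSL in the covering spacetime. Also, all our entropy balances use a local current and ignore entanglement corrections. By Result 3, a violation of (\ref{C}) requires $\tau$ to drop below four times the Gibbons--Hawking temperature $H/2\pi$ at some time. For a thermal gas this is where the fluid description becomes doubtful. An excluded model thus shows that its geometry and its assumed extensive entropy cannot both be right.

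For the observed matter, counting the entropy of photons and neutrinos, $\rho_m/s$ is of the order of an electronvolt, while $H$ is today of order $10^{-33}$ eV. The hyperbolic $\Lambda$CDM model therefore satisfies (\ref{hot}) by a very wide margin. A future measurement of $\Omega_k>0$ would not, by itself, conflict with Einstein gravity, the DEC or the GSL.

\begin{thebibliography}{99}
\bibitem{divalentino} E. Di Valentino, A. Melchiorri and J. Silk, Nature Astron. \textbf{4}, 196 (2020).
\bibitem{chen} S.-F. Chen and M. Zaldarriaga, arXiv:2505.00659.
\bibitem{ferreira} P. C. Ferreira and D. Pav\'on, Universe \textbf{2}, 27 (2016).
\bibitem{pavon} D. Pav\'on, \emph{The Generalized Second Law and the Spatial Curvature Index}, arXiv preprint (October 2025).
\bibitem{burwig} N. L. Burwig and D. A. Easson, arXiv:2510.13971 and arXiv:2605.18965.
\bibitem{ddl} T. M. Davis, P. C. W. Davies and C. H. Lineweaver, Class. Quantum Grav. \textbf{20}, 2753 (2003).
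\bibitem{gl} G. J. Galloway and E. Ling, Commun. Math. Phys. \textbf{360}, 611 (2018), arXiv:1705.06705; see also arXiv:2512.10699.
\bibitem{lrss} E. Ling, C. Rossdeutscher, W. Simon and R. Steinbauer, arXiv:2508.00524.
\bibitem{wall} A. C. Wall, Class. Quantum Grav. \textbf{30}, 165003 (2013), arXiv:1010.5513.
\bibitem{jp} T. Jacobson and R. Parentani, Found. Phys. \textbf{33}, 323 (2003).
\bibitem{be} R. Bousso and N. Engelhardt, Phys. Rev. D \textbf{93}, 024025 (2016).
\bibitem{bw} R. Bousso and E. Wildenhain, Phys. Rev. D \textbf{105}, 086012 (2022).
\bibitem{hubble} R. Easther and D. A. Lowe, Phys. Rev. Lett. \textbf{82}, 4967 (1999); G. Veneziano, Phys. Lett. B \textbf{454}, 22 (1999); see also R. Brustein, Phys. Rev. Lett. \textbf{84}, 2072 (2000).
\bibitem{davies} P. C. W. Davies, Class. Quantum Grav. \textbf{5}, 1349 (1988).
\bibitem{fmw} \'E. \'E. Flanagan, D. Marolf and R. M. Wald, Phys. Rev. D \textbf{62}, 084035 (2000); R. Bousso, \'E. \'E. Flanagan and D. Marolf, Phys. Rev. D \textbf{68}, 064001 (2003); A. Strominger and D. Thompson, Phys. Rev. D \textbf{70}, 044007 (2004).
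\bibitem{dd} P. C. W. Davies and T. M. Davis, Found. Phys. \textbf{32}, 1877 (2002).
\bibitem{gromov} M. Gromov, \emph{Four Lectures on Scalar Curvature}, arXiv:1908.10612.
\bibitem{gmt} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems} (Cambridge University Press, 2012), Part III; for the Riemannian setting, M. Eichmair, J. Differential Geom. \textbf{83}, 551 (2009), Appendix A. These give $C^{1,\alpha}$ regularity and convergence; smoothness follows from Schauder estimates.
\bibitem{oneill} B. O'Neill, \emph{Semi-Riemannian Geometry} (Academic Press, 1983), chapters 10 and 14.
\bibitem{mt} J. Morgan and G. Tian, \emph{Ricci Flow and the Poincar\'e Conjecture} (American Mathematical Society, 2007).
\bibitem{brooks} R. Brooks, Comment. Math. Helv. \textbf{56}, 581 (1981).
\end{thebibliography}

\end{document}
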